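\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\schouten}[1]{[\![#1]\!]}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\title[The tetrahedral flow and the Jacobi identity]%
{The Kontsevich tetrahedral flow and the third derivative of the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bouisaghouane, Buring and Kiselev
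that the Kontsevich tetrahedral flow $\dot{\cP}=\cQ_{a:b}(\cP)$ keeps all
Poisson bi-vectors on affine manifolds Poisson to first order exactly when
$a:b=1:6$. The factorization of $\schouten{\cP,\cQ_{1:6}(\cP)}$ through the
Jacobiator follows from the product rule for a third derivative, one
anticommutator, and the evaluation of two monomials. Neither a computer nor
the graph complex is used.
\end{abstract}
\maketitle

\subsection*{Introduction}
Why does the tetrahedral flow respect the Jacobi identity? This flow on the
space of bi-vectors was introduced by Kontsevich~\cite{Ascona}. Its velocity
$\cQ_{a:b}=a\,\Gamma_1+b\,\Gamma_2$ is built from two orientations of the
complete graph on four vertices. Bouisaghouane and Kiselev~\cite{BK} excluded
all ratios except $1:6$. Bouisaghouane, Buring and Kiselev~\cite{BBK} then
proved that this ratio works, by finding an operator~$\Diamond$, linear in its
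second argument, such that
\begin{equation}\label{EqFactor}
\schouten{\cP,\cQ_{1:6}(\cP)}=\Diamond\bigl(\cP,\Jac(\cP)\bigr)
\end{equation}
for every bi-vector~$\cP$. Their operator came from a computer solution of
$7025$ linear equations, and it is verified by collecting $201$ graphs
into~$39$.

The simplest earlier proof that we know goes through the graph complex. It
originates in~\cite{Ascona}, was developed by Willwacher~\cite{Willwacher} and
Jost~\cite{Jost}, and was made explicit by Buring and Kiselev~\cite{Or}, who
showed that $\Diamond$ is the tetrahedron with the Jacobiator in one vertex. In
that proof one constructs a morphism from the differential graded Lie algebra of
graphs to the Chevalley--Eilenberg complex of the Schouten bracket, and then
checks that the tetrahedron is a graph cocycle.

We prove~\eqref{EqFactor} without either complex. All vertices of the
tetrahedron are trivalent. Hence, if $\cP$ is viewed as a function of even and
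odd coordinates, $\cQ_{1:6}(\cP)$ depends only on the cubic term of its Taylor
expansion: it is a contraction of four copies of that term. We extend
$\schouten{\cP,\cdot}$ to a derivation~$\cL$ that also acts on the increments of
the coordinates. By the product rule, $\cL$ takes the cubic term of~$\cP$ to the
cubic term of~$\Jac(\cP)$. Also, $\cL$ commutes with the contraction. These two
facts give~\eqref{EqFactor}.

The idea of contracting an invariant cubic tensor along a trivalent graph is
borrowed from the work of Kapranov~\cite{Kapranov} and Kontsevich~\cite{RW} on
Rozansky--Witten invariants; for graded manifolds with an even symplectic form
see K\"all\'en, Qiu and Zabzine~\cite[\S4.4]{KQZ} and Qiu and
Zabzine~\cite{QZ}. For Poisson~$\cP$, our Lemma~\ref{LemCubic} amounts to the
closedness of the Atiyah cocycle of a homological vector field,
see~\cite[\S6]{LMS} and~\cite{MSX}. The operators which we attach to edges are
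Kontsevich's~\cite{Ascona}. What we add is the observation that this mechanism,
applied to the odd bracket and to an arbitrary bi-vector, gives the whole
factorization~\eqref{EqFactor} in a few lines. No result of the cited papers is
used in the proof.

Section~\ref{SecProblem} fixes the notation and states the theorem, and
section~\ref{SecProof} proves it. Appendix~\ref{AppEight}, on which the proof
does not depend, checks that our operator is the one printed in~\cite{BBK}.
Appendix~\ref{AppNecessary} shows that the ratio $1:6$ is necessary.

\section{The problem: A flow on the space of bi-vectors}\label{SecProblem}

\subsection{The language of odd variables}
Let $x^1,\dots,x^n$ be affine coordinates in a chart~$U$ of an affine real
manifold~$N^n$. Multivectors on~$U$ form the supercommutative algebra
$\cA=C^\infty(U)[\xi_1,\dots,\xi_n]$, where the $\xi_i$ are odd. Put
$\dd_i=\dd/\dd x^i$ and $\dd^i=\dd/\dd\xi_i$. All derivatives act from the left,
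and repeated coordinate indices are summed from $1$ to~$n$. Bi-vectors and
tri-vectors are written as $\cP=\tfrac12\cP^{ij}\xi_i\xi_j$ and
$Z=\tfrac16Z^{ijk}\xi_i\xi_j\xi_k$ with skew-symmetric coefficients, so that
\[
\dd^i\cP=\cP^{ij}\xi_j,\qquad \dd^j\dd^i\cP=\cP^{ij}.
\]
The Schouten bracket with~$\cP$ and the Jacobiator of~$\cP$ are
\[
\schouten{\cP,F}=\dd^s\cP\cdot\dd_sF+\dd_s\cP\cdot\dd^sF,\qquad
\Jac(\cP)=\tfrac12\schouten{\cP,\cP}=\dd^s\cP\cdot\dd_s\cP .
\]
With this normalization, $\Jac(\cP)^{ijk}$ is the usual sum of
$\dd_s\cP^{ij}\cdot\cP^{sk}$ over the three cyclic permutations of $i,j,k$. The
bi-vector $\cP$ is \emph{Poisson} if $\Jac(\cP)=0$.

We use graphs as in~\cite{BBK}. Each arrow carries a summation index, which is
an upper index of the tensor at its tail and labels a derivative of the object
at its head. The arrows leaving a vertex are ordered, and the sinks hold the
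arguments of the operator. In the \emph{Leibniz graphs} that we need, one vertex
holds a tri-vector (eventually, the Jacobiator) and sends its three arrows to
distinct vertices, while every other vertex is a sink or holds~$\cP$.

\subsection{The two tetrahedra}
The flow is $\dot{\cP}=\cQ_{a:b}(\cP)=a\,\Gamma_1+b\,\Gamma_2$, where
\begin{align*}
\Gamma_1&=\tfrac12\,\dd_k\dd_\ell\dd_m\cP^{ij}\cdot\dd_{\ell'}\cP^{kk'}\cdot
 \dd_{m'}\cP^{\ell\ell'}\cdot\dd_{k'}\cP^{mm'}\;\xi_i\xi_j,\\
\Gamma_2&=\tfrac12\,\dd_k\dd_\ell\cP^{ij}\cdot\dd_{k'}\dd_{\ell'}\cP^{km}\cdot
 \dd_{m'}\cP^{k'\ell}\cdot\dd_j\cP^{m'\ell'}\;\xi_i\xi_m .
\end{align*}
Partial derivatives transform as tensors under affine changes of coordinates.
So these bi-vectors, like all operators given by graphs, are defined globally
on~$N^n$, and it is enough to work in one chart.

\subsection{Main result}

\begin{theor}[\cite{BBK}]\label{ThMain}
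There is a polydifferential operator
\[
\Diamond\colon\Gamma\bigl({\textstyle\bigwedge^2}TN^n\bigr)\times
\Gamma\bigl({\textstyle\bigwedge^3}TN^n\bigr)\to
\Gamma\bigl({\textstyle\bigwedge^3}TN^n\bigr),
\]
linear in its second argument, such that~\eqref{EqFactor} holds for every
bi-vector~$\cP$, Poisson or not. It is a linear combination of Leibniz graphs
whose coefficients do not depend on~$N^n$, and it is given by
formula~\eqref{EqDiamond} below.
\end{theor}

The coefficient of~$\veps$ in $\schouten{\cP+\veps\cQ,\cP+\veps\cQ}$ is
$2\schouten{\cP,\cQ}$, and $\Diamond(\cP,0)=0$. This gives the following.

\begin{cor}
If $\cP$ is Poisson, then $\schouten{\cP,\cQ_{1:6}(\cP)}=0$. Thus
$\cP+\veps\cQ_{1:6}(\cP)+o(\veps)$ satisfies the Jacobi identity up
to~$o(\veps)$.
\end{cor}

\section{Factorization by the product rule}\label{SecProof}

For each vertex $p=1,2,3,4$ of the tetrahedron, adjoin to~$\cA$ even
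variables~$y_p^i$ and odd variables~$\eta_{pi}$, the increments of $x^i$
and~$\xi_i$. Call the resulting supercommutative algebra~$\cB$, and put
\[
u_{pi}=\frac{\dd}{\dd y_p^i},\qquad v_p^i=\frac{\dd}{\dd\eta_{pi}},\qquad
\delta_p=y_p^i\,\dd_i+\eta_{pi}\,\dd^i .
\]
The derivation $\delta_p$ is even and commutes with $\dd_i$ and~$\dd^i$.
Moreover, $[u_{pi},\delta_p]=\dd_i$ and $[v_p^i,\delta_p]=\dd^i$. Hence, for
$F\in\cA$,
\begin{equation}\label{EqTaylor}
u_{pi}\,\delta_p^kF=k\,\delta_p^{k-1}\dd_iF,\qquad
v_p^i\,\delta_p^kF=k\,\delta_p^{k-1}\dd^iF .
\end{equation}
Let $F_{(p)}=\tfrac16\delta_p^3F$ be the cubic Taylor term of~$F$.
By~\eqref{EqTaylor}, a third derivative of~$F_{(p)}$ in $y_p,\eta_p$ equals the
corresponding third derivative of~$F$ in $x,\xi$.

To an arrow $p\to q$, to an edge $pq$, and to the tetrahedron we assign the
operators
\[
e_{pq}=v_p^i\,u_{qi},\qquad E_{pq}=e_{pq}+e_{qp},\qquad
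K=E_{12}E_{13}E_{23}E_{14}E_{24}E_{34}.
\]
The $e_{pq}$ are odd and anticommute with each other. Expanding the product
gives $K=\sum_oK_o$, a sum over the $64$ orientations~$o$ of the tetrahedron.
Each $K_o$ takes three derivatives at every vertex, so it maps a product of
cubic terms, one for each vertex, into~$\cA$. We define
\begin{equation}\label{EqDiamond}
\Diamond(\cP,Z)=\tfrac12\,K\bigl(\cP_{(1)}\cP_{(2)}\cP_{(3)}Z_{(4)}\bigr).
\end{equation}
Every nonzero term here is a multiple of a Leibniz graph, skew-symmetrized over
its sinks. Indeed, six of the nine upper indices of $\cP,\cP,\cP,Z$ are
contracted along the arrows of~$o$. The other three are contracted with the
$\xi$'s, that is, they go to three different sinks.

The group $S_4$ acts on~$\cB$ by relabelling the vertices, and it fixes~$\cA$
pointwise. A transposition of vertices fixes two edges and interchanges the
other four in two pairs. So $S_4$ permutes the edges by \emph{even}
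permutations, whence
\begin{equation}\label{EqSym}
\sigma K_o\,\sigma^{-1}=K_{\sigma(o)},\qquad \sigma K\sigma^{-1}=K
\qquad(\sigma\in S_4).
\end{equation}

\begin{lemma}\label{LemFlow}
Put $\Pi=\cP_{(1)}\cP_{(2)}\cP_{(3)}\cP_{(4)}$. Then
$K(\Pi)=8\,\cQ_{1:6}(\cP)$.
\end{lemma}

\begin{proof}
Since $\cP$ is even, $\Pi$ is $S_4$-invariant. By~\eqref{EqSym}, $K_o(\Pi)$
depends only on the orbit of~$o$. It vanishes if three arrows leave one vertex,
because $\cP$ is quadratic in~$\xi$. This discards $4\cdot2^3=32$ orientations.
Among the other~$32$ are those of the monomials
\[
M_1=e_{24}e_{21}\,e_{32}e_{31}\,e_{43}e_{41},\qquad
M_2=e_{14}\,e_{21}\,e_{31}e_{32}\,e_{42}e_{43},
\]
with out-degrees $(0,2,2,2)$ and $(1,1,2,2)$. A symmetry of an orientation
preserves out-degrees and cannot interchange two vertices. So the stabilizers
have orders $3$ and~$1$, and the two orbits, of sizes $8$ and~$24$, contain
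all~$32$.

Number the edges as they occur in~$K$. They occur in~$M_1$ in the order
$513264$, with six inversions, and in~$M_2$ in the order $412356$, with three.
The corresponding terms of~$K$ are therefore $M_1$ and~$-M_2$. In both monomials
the odd derivatives are already sorted by vertex, and the factors of~$\Pi$ are
even, so
\begin{align*}
M_1(\Pi)&=\dd_k\dd_\ell\dd_m\cP\cdot\dd_{\ell'}\cP^{kk'}\cdot
 \dd_{m'}\cP^{\ell\ell'}\cdot\dd_{k'}\cP^{mm'}=\Gamma_1,\\
M_2(\Pi)&=\dd_k\dd_\ell\cP^{ji}\xi_i\cdot\dd_{k'}\dd_{\ell'}\cP^{km}\xi_m\cdot
 \dd_{m'}\cP^{k'\ell}\cdot\dd_j\cP^{m'\ell'}=-2\,\Gamma_2 .
\end{align*}
Thus $K(\Pi)=8\,\Gamma_1+24\cdot2\,\Gamma_2=8\,(\Gamma_1+6\,\Gamma_2)$.
\end{proof}

Now extend $\schouten{\cP,\cdot}$ from~$\cA$ to an odd derivation of~$\cB$ by
letting its linearization act on the increments:
\[
\cL=\dd^s\cP\cdot\dd_s+\dd_s\cP\cdot\dd^s
+\sum_{p=1}^4\bigl(\delta_p\dd^s\cP\cdot u_{ps}
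+\delta_p\dd_s\cP\cdot v_p^s\bigr).
\]

\begin{lemma}\label{LemCubic}
$\cL\bigl(\cP_{(p)}\bigr)=\Jac(\cP)_{(p)}$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_p$. By~\eqref{EqTaylor},
\begin{align*}
\cL(\delta^3\cP)={}&\dd^s\cP\cdot\delta^3\dd_s\cP+\dd_s\cP\cdot\delta^3\dd^s\cP\\
&+3\,\delta\dd^s\cP\cdot\delta^2\dd_s\cP+3\,\delta\dd_s\cP\cdot\delta^2\dd^s\cP .
\end{align*}
The factors $\delta^k\dd_s\cP$ are even, so this is the product rule for
$\delta^3(\dd^s\cP\cdot\dd_s\cP)=\delta^3\Jac(\cP)$.
\end{proof}

The next lemma says that a Hamiltonian vector field preserves the odd bracket.

\begin{lemma}\label{LemEdge}
$E_{pq}\cL+\cL E_{pq}=0$. Consequently, $\cL K=K\cL$.
\end{lemma}

\begin{proof}
Differentiating the coefficients of~$\cL$ by~\eqref{EqTaylor}, we get
\begin{align*}
v_p^i\cL+\cL v_p^i&=\cP^{si}\,u_{ps}+\dd^i\dd_s\cP\cdot v_p^s,\\
u_{qi}\cL-\cL u_{qi}&=\dd_i\dd^s\cP\cdot u_{qs}+\dd_i\dd_s\cP\cdot v_q^s .
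\end{align*}
Therefore
\begin{align*}
e_{pq}\cL+\cL e_{pq}
&=u_{qi}\,(v_p^i\cL+\cL v_p^i)-(u_{qi}\cL-\cL u_{qi})\,v_p^i\\
&=\cP^{si}\,u_{ps}u_{qi}+\dd_i\dd_s\cP\cdot v_p^iv_q^s ,
\end{align*}
since the two terms with mixed derivatives of~$\cP$ cancel after renaming
$i\leftrightarrow s$. Both remaining terms change sign under
$p\leftrightarrow q$: the first because $\cP^{si}$ is skew-symmetric, the second
because the $v$'s anticommute. So $\cL$ anticommutes with~$E_{pq}$, and it
commutes with a product of six such operators.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{ThMain}}]
Apply Lemmas \ref{LemFlow}, \ref{LemEdge} and~\ref{LemCubic} in turn:
\[
8\,\schouten{\cP,\cQ_{1:6}(\cP)}=\cL K(\Pi)=K\cL(\Pi)
=\sum_{p=1}^4K\Bigl(\Jac(\cP)_{(p)}\prod_{q\neq p}\cP_{(q)}\Bigr).
\]
By~\eqref{EqSym} the four summands are equal, and by~\eqref{EqDiamond} each of
them is $2\,\Diamond(\cP,\Jac(\cP))$.
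\end{proof}

\section*{Discussion}

\subsection*{Comparison with the graph complex}
A proof of Theorem~\ref{ThMain} along the lines of \cite{Jost,Or} has four
steps. One shows that insertion of graphs corresponds to composition of
operators. One passes to graded symmetrizations, to get a Lie algebra morphism
for the Nijenhuis--Richardson bracket. One cancels the five-vertex graphs in the
differential of the tetrahedron. Finally, one orients the tetrahedron to
recognize~$\cQ_{1:6}$. Only the last step remains here, as Lemma~\ref{LemFlow}.
The other three are replaced by Lemmas \ref{LemCubic} and~\ref{LemEdge}, which
concern a single vertex and a single edge. No graph with five internal vertices
is formed.

\subsection*{Scope}
The saving comes from trivalence. The fourth derivative of the Jacobiator
contains the term $6\,\delta^2\dd^s\cP\cdot\delta^2\dd_s\cP$, which is absent
from $\cL(\delta^4\cP)$. So the argument does not replace the graph complex for
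flows with vertices of higher valency, such as the pentagon-wheel flow
in~\cite{Or}.

\appendix

\section{The eight Leibniz graphs in the solution}\label{AppEight}

We expand~\eqref{EqDiamond} and compare it with the solution in~\cite{BBK}. As
in that paper, label the sinks $0,1,2$ and rename our vertices $1,2,3,4$ as
$3,4,5,6$. Describe a Leibniz graph~$L$ on the tetrahedron by listing the
targets of its nine arrows, vertex by vertex. Give the edges
$34,35,45,36,46,56$ the numbers $1,\dots,6$, as in~$K$, and give the arrows into
the sinks $0,1,2$ the numbers $7,8,9$. The list of arrows becomes a
permutation~$w$ of $1,\dots,9$.

Let $s_p$ be the number of arrows from~$p$ to sinks, and let $L^{ijk}$ be the
coefficients of the operator encoded by~$L$. The tri-vector
$\Alt L=L^{ijk}\xi_i\xi_j\xi_k$ is the alternating sum of~$L$ over the six
permutations of its sinks. If $o$ is the orientation underlying~$L$, then
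\begin{equation}\label{EqSign}
K_o\bigl(\cP_{(3)}\cP_{(4)}\cP_{(5)}Z_{(6)}\bigr)
=-\frac{\sgn w}{\prod_ps_p!}\,\Alt L .
\end{equation}
To see this, note that the right-hand side does not change if we reorder the
arrows at a vertex or renumber the sinks. So assume that at each vertex~$p$ its
$d_p$ internal arrows come first, and that $7,8,9$ occur in this order. Deleting
$7,8,9$ from~$w$ leaves a permutation~$w'$ with $\sgn w'=(-1)^t\sgn w$, where
$t=\sum_{p<q}s_pd_q$. The operator $K_o$ is $(-1)^{15}\sgn w'$ times the product
of the six arrows in the order opposite to~$w'$. That product yields
$(-1)^t\Alt L/\prod_ps_p!$, because the $d_q$ odd derivatives at~$q$ pass the
$s_p$ variables~$\xi$ left at each $p<q$. This proves~\eqref{EqSign}.

There are $64-3\cdot2^3=40$ orientations in which no copy of~$\cP$ emits three
arrows. Table~\ref{TabEight} lists the first graph in each of the eight groups
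of \cite[Table~4]{BBK}. They lie in different orbits of the group permuting
$3,4,5$, since they are distinguished by the numbers~$s_p$ at the internal
targets of vertex~$6$. The first two have a symmetry of order three and the
others have none. So the orbit sizes~$\nu$ add up to~$40$, and
\[
\Diamond=\sum_Lc_L\Alt L,\qquad c_L=-\frac{\nu\,\sgn w}{2\prod_ps_p!},
\]
where the sum is over the eight rows.

\begin{table}[htb]
\caption{The expansion of operator~\eqref{EqDiamond}.}\label{TabEight}
\centering\small
\begin{tabular}{cccrccrcr}
entry & targets & $w$ & inv. & $\nu$ & $\prod s_p!$ & $c_L$ & $r$ & $6c_L/r$\\
\hline
1.1 & 46 56 36 012 & 143526789 &  4 & 2 & 6 & $-1/6$ & 1 & $-1$\\
2.1 & 04 15 23 345 & 718392456 & 16 & 2 & 1 & $-1$   & 2 & $-3$\\
3.1 & 04 12 34 345 & 718923456 & 16 & 6 & 2 & $-3/2$ & 3 & $-3$\\
4.1 & 45 16 46 023 & 128536794 & 10 & 6 & 2 & $-3/2$ & 3 & $-3$\\
5.1 & 14 56 36 023 & 813526794 & 13 & 6 & 2 & $3/2$  & 3 & $3$\\
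6.1 & 12 35 36 034 & 891326745 & 19 & 6 & 2 & $3/2$  & 3 & $3$\\
7.1 & 15 35 26 034 & 821396745 & 16 & 6 & 1 & $-3$   & 6 & $-3$\\
8.1 & 14 25 36 034 & 819326745 & 18 & 6 & 1 & $-3$   & 6 & $-3$
\end{tabular}
\end{table}

In~\cite{BBK} each skew-symmetrization is written as a sum of its $r$ distinct
graphs, $27$ in all, so that $L$ receives the coefficient $6c_L/r$. The last
column agrees with the coefficients found there.

\section{The ratio $1:6$ is necessary}\label{AppNecessary}

The following fact is due to~\cite{BK}. In view of Theorem~\ref{ThMain}, it
needs only one example with $\schouten{\cP,\Gamma_1}\neq0$. We choose one that
can be checked by hand.

\begin{proposition}
If $\schouten{\cP,\cQ_{a:b}(\cP)}=0$ for all Poisson bi-vectors
on~$\mathbb{R}^3$, then $b=6a$.
\end{proposition}

\begin{proof}
In coordinates $x,y,z$, take $\cP=x^2\,\xi_1\,(\xi_2+y^3\xi_3)$. It is the wedge
product of two commuting vector fields, so it is Poisson. Nothing depends
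on~$z$, so in~$\Gamma_1$ the indices $k,\ell,m,k',\ell',m'$ may be restricted to
$\{1,2\}$. Since $\cP^{12}=x^2$, the only contribution comes from
$k'=\ell'=m'=1$ and $k=\ell=m=2$. Thus
\[
\Gamma_1=(-2x)^3\,\dd_2^3\cP=-48\,x^5\,\xi_1\xi_3 .
\]
Next,
\[
\schouten{\cP,x^5\xi_1\xi_3}=\dd^1\cP\cdot5x^4\xi_1\xi_3+\dd_1\cP\cdot x^5\xi_3
=(-5+2)\,x^6\,\xi_1\xi_2\xi_3 .
\]
As $\cQ_{a:b}=\tfrac b6\,\cQ_{1:6}+\bigl(a-\tfrac b6\bigr)\Gamma_1$,
Theorem~\ref{ThMain} gives
\[
\schouten{\cP,\cQ_{a:b}(\cP)}=24\,(6a-b)\,x^6\,\xi_1\xi_2\xi_3,
\]
which vanishes only if $b=6a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBK}
A.~Bouisaghouane, R.~Buring, A.~V.~Kiselev,
The Kontsevich tetrahedral flow revisited,
\textit{J.~Geom. Phys.} \textbf{119} (2017), 272--285. arXiv:1608.01710.

\bibitem{BK}
A.~Bouisaghouane, A.~V.~Kiselev,
Do the Kontsevich tetrahedral flows preserve or destroy the space of Poisson
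bi-vectors?
\textit{J.~Phys.: Conf. Ser.} \textbf{804} (2017), 012008. arXiv:1609.06677.

\bibitem{Or}
R.~Buring, A.~V.~Kiselev,
The orientation morphism: from graph cocycles to deformations of Poisson
structures (2018). arXiv:1811.07878.

\bibitem{Jost}
C.~Jost,
Globalizing $L_\infty$-automorphisms of the Schouten algebra of polyvector
fields,
\textit{Differential Geom. Appl.} \textbf{31} (2013), 239--247. arXiv:1201.1392.

\bibitem{KQZ}
J.~K\"all\'en, J.~Qiu, M.~Zabzine,
Equivariant Rozansky--Witten classes and TFTs (2010). arXiv:1011.2101.

\bibitem{Kapranov}
M.~Kapranov,
Rozansky--Witten invariants via Atiyah classes,
\textit{Compositio Math.} \textbf{115} (1999), 71--113. arXiv:alg-geom/9704009.

\bibitem{Ascona}
M.~Kontsevich,
Formality conjecture, in: \textit{Deformation theory and symplectic geometry}
(Ascona, 1996), Kluwer, Dordrecht, 1997, 139--156.

\bibitem{RW}
M.~Kontsevich,
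Rozansky--Witten invariants via formal geometry,
\textit{Compositio Math.} \textbf{115} (1999), 115--127. arXiv:dg-ga/9704009.

\bibitem{LMS}
S.~L.~Lyakhovich, E.~A.~Mosman, A.~A.~Sharapov,
On characteristic classes of $Q$-manifolds (2006). arXiv:math/0612579.

\bibitem{MSX}
R.~A.~Mehta, M.~Sti\'enon, P.~Xu,
The Atiyah class of a dg-vector bundle (2015). arXiv:1502.03119.

\bibitem{QZ}
J.~Qiu, M.~Zabzine,
Knot weight systems from graded symplectic geometry (2011). arXiv:1110.5234.

\bibitem{Willwacher}
T.~Willwacher,
M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra,
\textit{Invent. Math.} \textbf{200} (2015), 671--760.

\end{thebibliography}

\end{document}
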